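\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The speciality theorem in $\PP^n$, $n\geq 4$.]{The speciality theorem for smooth divisors of hypersurfaces of $\PP^n$, $n\geq 4$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction.}

The ground field is algebraically closed, and its characteristic is arbitrary unless specified.

Let $X\subset\PP^n$ be a smooth subvariety of codimension two and degree $d$ which is subcanonical, $\omega_X\simeq\oc_X(e)$, and is not a complete intersection. Let $s$ be the least degree of a hypersurface containing $X$. Ellia and Franco (\cite{EF}) bounded $e$ and $d$ in terms of $s$ for $n\geq5$, and pointed out that their method leaves out $n=4$. The speciality theorem of Ellia, Franco and Gruson (\cite{EFG}, Thm.~1.4) gives $e=O(s^3)$ for $n=5$ and $e=O(s^2)$ for $n\geq6$. It is refined in \cite{EFG}, Prop.~3.5, to
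$$e+n-s\leq (n-1)^{-\frac1{n-4}}(s-1)^{\frac{n-2}{n-4}}\qquad(n\geq5).$$
For surfaces in $\PP^4$ the case $s\leq4$ is excluded in characteristic zero (\cite{Ko}, \cite{EFG2}), but we know of no earlier bound valid for all $s$.

This paper extends the speciality theorem to $n=4$ and lowers its exponent for every $n\geq5$. Let $E$ be the rank two bundle associated to $X$. The results are as follows.

1) If $n=4$, then $e+4\leq s(s-1)^2$ and $d<s^2(s-1)^2$ (Thm.~\ref{P4}). So for every $n\geq4$ the varieties $X$ with a given $s$ form a limited family. This is the whole range, since the statement fails for $n=3$ (Remark~\ref{P3}).

2) If $n\geq5$, then $e+n-s<(s-1)^{\frac{n-3}{n-4}}$ (Thm.~\ref{Pn}). Thus $e=O(s^2)$ for $n=5$ and $e=O(s^{3/2})$ for $n=6$. This is smaller than the bound displayed above as soon as $s>n$, which always holds in characteristic zero (\cite{EFG}, Thm.~3.12).

3) If $E(-1)$ is nef, then $e+n-s<(s-1)^{\frac{n-1}{n-2}}$ (Thm.~\ref{Pn}). For $n=4$ this is asymptotically sharp, constant included, in every positive characteristic (Thm.~\ref{exp}).

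4) In characteristic $2$ there are surfaces with $e+5=s(s-1)/2$ and $s$ arbitrarily large (Thm.~\ref{ex2}).

In characteristic zero one expects more, namely that $E$ is stable, i.e.\ $e+n+1<2s$. We do not prove this. By 3), no bound linear in $s$ holds for $n=4$ in any positive characteristic. Nor do we determine the best exponent in 1): in characteristic $2$ it lies between $2$ and $3$.

The inequalities of \cite{EFG}, like the first one in \cite{EP}, express the positivity of $N_X(-1)$ on $X$ itself. We carry them over to other subvarieties of $\PP^n$, at the cost of two dimensions (Lemma~\ref{pos}). We then apply them to a cone over a component of the zero scheme of the minimal section of $E$. Restricting a section to a cone over its zeros is an idea of Ran (\cite{Ran}); for a plane component it also occurs in \cite{EFG2}. The case $n=4$ needs a further argument on the cone, given in Section~\ref{surf}.

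\section{Positivity outside $X$ and first consequences.}

\begin{notations}\label{not}
In this section and the next, $X\subset\PP^n$, $n\geq4$, and $d,e,s$ are as in the introduction. In particular $s\geq2$. Serre's construction gives
$$0\to\oc\stackrel{\varphi}{\to}E\to\ic_X(e+n+1)\to0,$$
where $E$ does not split and $E|_X=N_X$. The bundle $F=E(-1)$ is globally generated on $X$, where it is a quotient of $T_{\PP^n}(-1)$. Put
$$S=s-1,\qquad T=e+n-s,\qquad t=T-S,\qquad G=E(-T-1),\qquad z=c_2(G).$$
Then
$$c_1(G)=-t,\quad c_1(F)=S+T\geq0,\quad c_2(F)=ST+z,\quad d=z+s(T+1).$$
A form $\Phi\neq0$ of degree $s$ vanishing on $X$ lifts to a section $\psi$ of $G$, with $\Phi=\varphi\wedge\psi$. Let $Z$ be the zero scheme of $\psi$.

We have $X\not\subset Z$. Otherwise the partials of $\Phi$ would vanish on $X$, hence identically by the minimality of $s$. Then $\Phi$ would be a $p$-th power in characteristic $p>0$, contradicting minimality again.

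If $T\geq0$, then $H^0(G(-1))=0$, and $Z\neq\emptyset$ because $E$ does not split. In that case $Z$ has pure codimension two and degree $z\geq1$.

Let $V\subset\PP^n$ be an integral subvariety of dimension $m\geq2$, not contained in $Z$. Let $f:Y\to V$ be the blow-up of $\ic_Z\cdot\oc_V$, with exceptional divisor $D$, and let $H$ be the hyperplane class. The map $\psi\wedge:F\to\oc(S)$ has image $\ic_Z(S)$, so $Q=SH-D$ is the class of a line bundle quotient of $f^*F$. Set
$$b(V)=\frac{D\cdot H^{m-1}}{\deg V}\geq0,\qquad u_i=\frac{Q^i\cdot H^{m-i}}{\deg V}\quad(0\leq i\leq m).$$
Finally, $h_j=S^j+S^{j-1}T+\dots+T^j$.
\end{notations}

\begin{lemma}\label{pos}
One has $u_i\geq0$ for $i\leq m-2$. If $V\subset X$, or if $F$ is nef, this holds for all $i\leq m$.
\end{lemma}

\begin{proof}
In the last two cases $Q$ is nef and the claim is clear. In general, $X$ is regularly embedded in $\PP^n$ with globally generated normal bundle. By \cite{Fu}, Thm.~12.2(a), the refined intersection class $X\cdot Y\in A_{m-2}(f^{-1}(X))$ is then represented by a non-negative cycle. Its image in $A_{m-2}(Y)$ is $dH^2\cap[Y]$. Both $Q$ and $H$ are globally generated on $f^{-1}(X)$, so $dH^2\cdot Q^i\cdot H^{m-2-i}\geq0$.
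\end{proof}

\begin{lemma}\label{rec}
Write $b=b(V)$. Then $u_2=S^2-(S+T)b-z$. If $T\geq0$ and $u_0,\dots,u_k\geq0$ for some $k$ with $2\leq k\leq m$, then
$$b\,h_{k-1}+z\,h_{k-2}\leq S^k.$$
\end{lemma}

\begin{proof}
The bundle $f^*F^*\otimes\oc(Q)$ has a nowhere vanishing section, so
$$Q^2-(S+T)QH+(ST+z)H^2=0.$$
Hence $u_{i+1}=(S+T)u_i-(ST+z)u_{i-1}$, with $u_0=1$ and $u_1=S-b$. This gives $u_2$.

The numbers $v_i=Su_i-u_{i+1}$ satisfy $v_0=b$ and $v_i=Tv_{i-1}+zu_{i-1}$. Under our assumptions $v_i\geq T^ib+T^{i-1}z$ for $1\leq i\leq k-1$. Therefore
$$S^k\geq S^k-u_k=\sum_{i=0}^{k-1}S^{k-1-i}v_i\geq b\,h_{k-1}+z\,h_{k-2}.\qedhere$$
\end{proof}

The choice $V=X$ gives back the inequalities of \cite{EFG}. We shall need the first one, which goes back to \cite{EP}, Lemme~1. With $a=d\cdot b(X)$, it reads
\begin{equation}\label{EPineq}
z+\frac{(S+T)\,a}{d}\leq S^2 .
\end{equation}
In particular
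\begin{equation}\label{dbound}
z\leq S^2,\qquad d\leq S^2+s(T+1)=s(e+n-1)+1.
\end{equation}

A better choice of $V$ yields:

\begin{theorem}[Speciality theorem, $n\geq5$ or $E(-1)$ nef]\label{Pn}
Let $X\subset\PP^n$ be a smooth subvariety of codimension two with $\omega_X\simeq\oc_X(e)$, which is not a complete intersection.

(i) If $n\geq5$, then
$$e+n-s<(s-1)^{\frac{n-3}{n-4}}\quad\text{and}\quad d<s^2+s(s-1)^{\frac{n-3}{n-4}}.$$
For $n=5$ one has, more precisely, $e+5\leq(s-1)^2$.

(ii) If $n\geq4$ and $E(-1)$ is nef, then
$$e+n-s<(s-1)^{\frac{n-1}{n-2}}\quad\text{and}\quad d<s^2+s(s-1)^{\frac{n-1}{n-2}}.$$
\end{theorem}

\begin{proof}
By (\ref{dbound}) it is enough to bound $T$. The bounds are obvious if $T<0$, so let $T\geq0$.

Let $Z_1$ be an irreducible component of $Z_{red}$, and let $V$ be the cone over $Z_1$ with a general vertex. It is an integral hypersurface with $\deg V\leq\deg Z_1$. Some component of $D$ maps onto $Z_1$, so $D\cdot H^{n-2}\geq\deg Z_1$, and $b(V)\geq1$.

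Since $\dim V=n-1$, Lemmas \ref{pos} and \ref{rec} give
$$h_{k-1}+z\,h_{k-2}\leq S^k,$$
with $k=n-3$ in case (i) and $k=n-1$ in case (ii). In particular $T^{k-1}<S^k$. For $n=5$ the inequality with $k=2$ is $e+4+z\leq S^2$, and $z\geq1$.
\end{proof}

\section{Application to subcanonical surfaces of $\PP^4$.}\label{surf}

For $n=4$ the cone is a threefold, and Lemma~\ref{pos} gives only $u_1\geq0$, which does not involve $e$. We use the equation $\Phi$ on the cone instead.

\begin{lemma}\label{cone}
Assume $n=4$ and $t\geq0$. Then
$$T+1\leq z(s-2)\qquad\text{or}\qquad T+2\leq a.$$
\end{lemma}

\begin{proof}
Let $C$ and $Z'$ be the sections of $X$ and $Z$ by a general $\PP^3$. The curve $C$ is smooth and connected. It avoids the finitely many points where $\ic_Z\cdot\oc_X$ is not invertible, so $a$ is the length of $C\cap Z'$. The curve $Z'$ is locally Cohen--Macaulay of degree $z$. Let $\Lambda$ be an irreducible component of $Z'_{red}$, let $g$ be its degree and $\tilde\Lambda$ its normalization.

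Choose a point $o\in\PP^3\setminus Z'$ such that the projection from $o$ is generically injective on $Z'_{red}$. The lines joining $o$ to the points of $\Lambda$ form a ruled surface $\Pi$ over $\tilde\Lambda$, with a morphism $\pi:\Pi\to\PP^3$. One section of $\Pi$ is contracted to $o$. A disjoint section, which we identify with $\tilde\Lambda$, maps onto $\Lambda$. The divisor $\tilde\Lambda-H$ is trivial on the rulings and on the contracted section. Hence $\tilde\Lambda$ is the divisor of a section $\eta$ of $H$, and $H^2=g$.

By the choice of $o$, the only curve in $\pi^{-1}(Z')$ is $\tilde\Lambda$. So
$$\pi^*\psi=\eta^r\psi',\qquad r\geq1,$$
where $\psi'$ is a section of $\pi^*G(-r)$ with finite zero scheme $W$. We have
$$\operatorname{length}W=(z+rt+r^2)\,g>0.$$
The section $\theta=\pi^*\varphi\wedge\psi'$ of $(s-r)H$ vanishes on $W$. There are two cases.

\smallskip
\emph{(a) $\theta$ does not vanish identically on $\tilde\Lambda$.} Let $\Theta\supset W$ be its divisor. No component of $\Theta$ is mapped into $Z'$. So for a general point $o'\in\PP^3$, the cone over $Z'$ with vertex $o'$ contains the image of no component of $\Theta$.

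The direct image of $\oc_{Z'}$ under the projection from $o'$ is a Cohen--Macaulay sheaf on $\PP^2$ of dimension one and multiplicity $z$. Its Fitting ideal annihilates it and is generated by a form $\Psi$ of degree $z$. Thus $\Psi\in H^0(\ic_{Z'}(z))$, and the zero set of $\Psi$ is the cone with vertex $o'$.

Since $\ic_{Z'}\cdot\oc_\Pi=\eta^r\ic_W$, the section $\pi^*\Psi/\eta^r$ defines a divisor in $|(z-r)H|$. This divisor contains $W$ and has no component in common with $\Theta$. Intersecting the two gives
$$z+rt+r^2\leq(s-r)(z-r).$$
As $1\leq r\leq s$ and $t\geq0$, it follows that $z+t+1\leq(s-1)(z-1)$. This is the inequality $T+1\leq z(s-2)$.

\smallskip
\emph{(b) $\theta$ vanishes on $\tilde\Lambda$.} The restriction of $\psi'$ to $\tilde\Lambda$ is not zero, so it spans a line subbundle $B\subset G|_{\tilde\Lambda}$ of degree at least $rg$. By assumption $\varphi|_{\tilde\Lambda}$ is a section of $B(T+1)$. It is not zero, since $C\not\subset Z'$. So the ideal $\ic_C\cdot\oc_{\tilde\Lambda}$ has colength at least $(T+2)g$.

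On the other hand, let $a_p$ be the length of $C\cap Z'$ at a point $p$. Then $\mathfrak m_p^{a_p}\subset\ic_C+\ic_{Z'}$. Hence the points of $\tilde\Lambda$ over $p$ contribute at most $a_p\operatorname{mult}_p\Lambda\leq a_pg$ to this colength. Summing over $p$ we get $(T+2)g\leq ag$.
\end{proof}

\begin{theorem}[Speciality theorem, $n=4$]\label{P4}
Let $X\subset\PP^4$ be a smooth surface of degree $d$ with $\omega_X\simeq\oc_X(e)$, lying on a hypersurface of degree $s$. If $X$ is not a complete intersection, then
$$e+4\leq s(s-1)^2\qquad\text{and}\qquad d<s^2(s-1)^2.$$
\end{theorem}

\begin{proof}
The bounds increase with $s$, so we may take $s$ minimal. By (\ref{dbound}) the second inequality follows from the first. Recall that $e+4=T+s$.

If $t<0$, then $T+s\leq2s-2\leq s(s-1)^2$. If $t\geq0$, we apply Lemma~\ref{cone}.

In the first case of the lemma, $T\leq z(s-2)\leq(s-1)^2(s-2)\leq s^2(s-2)$.

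In the second case $a>0$, so (\ref{EPineq}) gives $z\leq S^2-1=s(S-1)$. Hence $d=z+s(T+1)\leq s(S+T)$. Using (\ref{EPineq}) again,
$$T+2\leq a\leq\frac{d\,(S^2-z)}{S+T}\leq s(S^2-1)=s^2(s-2).$$

In both cases $T+s\leq s^2(s-2)+s=s(s-1)^2$.
\end{proof}

The finiteness theorem for biliaison classes in $\PP^5$ (\cite{EFG}, Thm.~2.1) therefore has an analogue for subcanonical surfaces.

\begin{corollary}
Fix $s$. Let $\Sigma\subset\PP^4$ run over the integral hypersurfaces of degree $s$, and let $X\subset\Sigma$ run over the smooth subcanonical surfaces, of any degree $d$. Then the sheaves $\ic_{X,\Sigma}([d/s])$ form a limited family.
\end{corollary}

\begin{proof}
Smooth surfaces of bounded degree form a limited family, so we may assume $d>s^4$. By Theorem~\ref{P4}, $X$ is then a complete intersection, and one of its two equations has degree greater than $s$. The equation of $\Sigma$ is irreducible, so it is proportional to the other one. Hence $\ic_{X,\Sigma}(d/s)\simeq\oc_\Sigma$.
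\end{proof}

\begin{remark}\label{P3}
There is no speciality theorem in $\PP^3$. Project the smooth cubic scroll of $\PP^4$ from a general point onto a cubic surface. The projection is an embedding outside a conic $\Gamma$, which covers the double line twice. The canonical class of the scroll is $-\Gamma-H$.

For $k\geq2$, a general curve $C\in|\Gamma+kH|$ is smooth and connected. It contains no ramification point and no pair of conjugate points of $\Gamma$, so it embeds in $\PP^3$. It has $\omega_C\simeq\oc_C(k-1)$ and degree $3k+2$. Since it lies on an integral cubic, it is not a complete intersection.
\end{remark}

\section{Examples in positive characteristic.}

Indecomposable rank two bundles on $\PP^4$ in positive characteristic are known from the work of Tango, Mohan Kumar, Peterson and Rao (\cite{Ta}, \cite{Ku}, \cite{KPR}), where Frobenius powers play the same role as below. We do not claim that our bundles differ from theirs. What matters here is to obtain \emph{smooth} zero loci with $e$ large compared to $s$.

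\begin{lemma}\label{serre}
Let $Z\subset\PP^4$ be a locally complete intersection surface of degree $z$ with $\bigwedge^2(\ic_Z/\ic_Z^2)\simeq\oc_Z(t)$, $t\geq0$. Then $Z$ is the zero scheme of a section $\psi$ of a rank two bundle $G$, with an exact sequence
$$0\to\oc(t)\to G^*\to\ic_Z\to0.$$
Let $s\geq1$, and suppose the zero scheme of a section of $E=G^*(s)$ is a smooth surface $X$. Then $X$ is subcanonical and is not a complete intersection. The least degree of a hypersurface containing $X$ is $s$, and
$$e+5=t+2s,\qquad d=z+s(s+t).$$
\end{lemma}

\begin{proof}
The first assertion is Serre's construction (\cite{Ha}, \S1). It gives $c_1(G)=-t$ and $c_2(G)=z$, whence the values of $e$ and $d$.

If $G$ were split, both summands would have negative degree, because $c_1(G)\leq0<c_2(G)$. Then $\psi$ could not exist. So $X$ is not a complete intersection.

Finally, for $j\leq s$ we have $H^0(\ic_X(j))\simeq H^0(G(j-s))$. This is zero for $j<s$ and non-zero for $j=s$.
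\end{proof}

Let $w_0,w_1,w_2,x,y$ be coordinates on $\PP^4$, and let $P$ be the plane $x=y=0$. Our surfaces $Z$ are supported on $P$. We regard them as schemes over $P\simeq\PP^2$, by projecting from the line $w_0=w_1=w_2=0$. In each example $\alpha,\beta,\gamma$ are forms in $w_0,w_1,w_2$ without common zero on $P$.

\begin{theorem}\label{exp}
Let the characteristic be $p>0$, and let $q\geq3$ be a power of $p$. There is a smooth subcanonical surface $X\subset\PP^4$, not a complete intersection, with $E(-1)$ globally generated and
$$s-1=q^2,\qquad e+4-s=q^3-q^2-q.$$
Hence the bound on $e$ in Theorem~\ref{Pn}(ii) is asymptotically sharp for $n=4$.
\end{theorem}

\begin{proof}
Take $\alpha=w_0^{q-1}$, $\beta=w_1^{q-1}$, $\gamma=w_2^{q^2-q}$ and $\ell=\alpha x+\beta y$. The forms
$$f_1=\gamma y^q-\alpha^q\ell,\qquad f_2=\gamma x^q+\beta^q\ell$$
have degree $q^2$ and satisfy
\begin{gather*}
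\beta^qf_1+\alpha^qf_2=\gamma\ell^q,\\
f_1^q=\gamma^qy^{q^2}-\alpha^{q^2}\ell^q,\qquad f_2^q=\gamma^qx^{q^2}+\beta^{q^2}\ell^q.
\end{gather*}
Let $Z$ be defined by $f_1,f_2,x^{q^2},y^{q^2}$. These identities show that $\ic_Z$ is generated by
$$(f_1,y^{q^2})\ \text{ over }\alpha\neq0,\qquad(f_2,x^{q^2})\ \text{ over }\beta\neq0,\qquad(f_1,f_2)\ \text{ over }\gamma\neq0.$$
In the first chart one also uses $x\in(f_1,y)$, and in the second $y\in(f_2,x)$. Each pair defines a finite flat scheme of degree $q^2$ over the base. So $Z$ is a locally complete intersection of degree $q^2$.

By the same identities, the local generators
$$\alpha^{-q^2-q}f_1\wedge y^{q^2},\qquad\beta^{-q^2-q}f_2\wedge x^{q^2},\qquad\gamma^{-q-1}f_1\wedge f_2$$
of $\bigwedge^2(\ic_Z/\ic_Z^2)$ agree over $\alpha\beta\gamma\neq0$. By flatness they agree on all overlaps. They are homogeneous of degree $-t$, where $t=q^3-2q^2-q>0$. So Lemma~\ref{serre} applies.

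The sheaf $\ic_Z(q^2)$ is globally generated, hence so is $G^*(q^2)$. The sections of $E=G^*(q^2+1)$ therefore generate $1$-jets, and a general one vanishes on a smooth surface. We conclude by Lemma~\ref{serre}.
\end{proof}

The next theorem shows that nefness cannot be dropped from Theorem~\ref{Pn}(ii).

\begin{theorem}\label{ex2}
Let the characteristic be $2$, and let $q=2^r\geq8$. There is a smooth subcanonical surface $X\subset\PP^4$, not a complete intersection, with
$$s=q,\qquad e+5=\frac{s(s-1)}2,\qquad d=\frac{s(s-1)(s-2)}2.$$
\end{theorem}

\begin{proof}
\emph{The bundle.} Put $m=q/2$ and
\begin{gather*}
\alpha=w_0,\qquad\beta=(w_1+w_2)^{m-1},\qquad\gamma=w_0w_1^{q-3}+w_1w_2^{q-3},\\
f=\gamma x^2+\alpha^m\beta x+\alpha^{q-1}y,\\
g=\beta^{q-1}x+\sum_{i=0}^{r-1}\alpha^{m-2^i}\beta^{q-2^{i+1}}\gamma^{2^i-1}y^{2^i}.
\end{gather*}
Both $f$ and $g$ are homogeneous, and $\deg f=q$. Set $\xi=\gamma x/(\alpha^m\beta)$ and $\upsilon=\gamma y/(\alpha\beta^2)$. Then
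$$f_0:=\frac{\gamma f}{\alpha^q\beta^2}=\xi^2+\xi+\upsilon,\qquad g_0:=\frac{\gamma g}{\alpha^m\beta^q}=\xi+\sum_{i=0}^{r-1}\upsilon^{2^i}.$$
Hence $g_0^2+g_0=f_0+\upsilon^q$ and $g_0+\xi^q=\sum_{i<r}f_0^{2^i}$. Clearing denominators,
\begin{gather}
\beta^{2q-2}f+\gamma^{q-1}y^q=g\,(\gamma g+\alpha^m\beta^q),\label{id1}\\
g\equiv\alpha^{-m(q-1)}\gamma^{q-1}x^q\pmod f\qquad\text{over }\alpha\neq0.\label{id2}
\end{gather}

Let $Z$ be defined by $f,g,x^q,y^q$. We claim that $\ic_Z$ is generated by
$$(f,x^q)\ \text{ over }\alpha\neq0,\qquad(g,y^q)\ \text{ over }\beta\neq0,\qquad(f,g)\ \text{ over }\gamma\neq0.$$
Each pair defines a finite flat scheme of degree $q$ over the base. For the third pair this is because the top degree terms in $x,y$ are $\gamma x^2$ and $\gamma^{m-1}y^m$. In the first chart the claim follows from (\ref{id2}) and $y\in(f,x)$. In the second it follows from (\ref{id1}) and $x\in(g,y)$. In the third, $y^q\in(f,g)$ by (\ref{id1}), and $x^q\in(f,g)$ by (\ref{id2}) and flatness.

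By (\ref{id1}), (\ref{id2}) and flatness, the local generators
$$\alpha^{-m(q-1)}f\wedge x^q,\qquad\beta^{2-2q}y^q\wedge g,\qquad\gamma^{1-q}f\wedge g$$
of $\bigwedge^2(\ic_Z/\ic_Z^2)$ glue. Their degree is $-t$, where $t=q(q-5)/2>0$. So Lemma~\ref{serre} applies with $z=q$.

Lift $\Phi=f+y^q\in H^0(\ic_Z(q))$ to a section $\varphi$ of $G^*(q)$. Let $X$ be the zero scheme of $\varphi+R\psi$, where $R$ is a general form of degree $t+q$. It remains to show that $X$ is a smooth surface.

\smallskip
\emph{Smoothness outside $P$.} Let $\Sigma$ be the hypersurface $\Phi=0$. Since $\partial_y\Phi=w_0^{q-1}$, its singular points lie on $w_0=0$. There
$$\partial_{w_0}\Phi=x^2w_1^{q-3},\qquad\partial_{w_1}\Phi=x^2w_2^{q-3}.$$
So a singular point has $x=0$ or $w_1=w_2=0$, and in both cases $\Phi=0$ forces $y=0$. Thus $\Sigma\setminus P$ has at most one singular point.

On $\Sigma\setminus P$ we have $\varphi=h\psi$ for a section $h$ of $\oc(t+q)$, and $X\setminus P$ is the divisor $h+R=0$ of $\Sigma\setminus P$. The forms $R$ generate $1$-jets. So for general $R$ this divisor avoids the singular point and is smooth.

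\smallskip
\emph{Smoothness along $P$.} A point $p\in P$ lies on $X$ if and only if $\Phi\in\mathfrak m_p\ic_Z$. If $\alpha(p)\neq0$, then $y^q\in(f^q,x^q)$, and $\Phi\notin\mathfrak m_p\ic_Z$. If $\alpha(p)=\beta(p)=0$, then $y^q\in\mathfrak m_p\ic_Z$ by (\ref{id1}), and the same conclusion holds.

So let $\alpha(p)=0$ and $\beta(p)\neq0$. By (\ref{id1}), $\Phi=\lambda g+\mu y^q$ with
$$\lambda=\beta^{2-2q}(\gamma g+\alpha^m\beta^q),\qquad\mu=1+(\gamma/\beta^2)^{q-1}.$$
Near $p$ the equations of $X$ are therefore $\lambda+Uy^q$ and $\mu+Ug$, for some regular function $U$. If $p\in X$, then $\mu(p)=0$, so $\gamma(p)\neq0$.

The differential of the first equation at $p$ is a non-zero multiple of $dg$. It is not zero, and it vanishes on the tangent space of $P$. The differential of the second equation, restricted to $P$, is a non-zero multiple of $d(\gamma/\beta^2)=\beta^{-2}d\gamma$. This is not zero, because the partials $w_1^{q-3}$ and $w_2^{q-3}$ of $\gamma$ have no common zero on the line $w_0=0$ of $P$. The two differentials are independent, so $X$ is smooth of dimension two at $p$.

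Lemma~\ref{serre} now gives the stated invariants.
\end{proof}

\begin{thebibliography}{EFG2}

\bibitem[EF]{EF} Ellia, Ph., Franco, D.: \emph{On smooth divisors of a projective hypersurface}, arXiv:math/0406497.

\bibitem[EFG]{EFG} Ellia, Ph., Franco, D., Gruson, L.: \emph{Smooth divisors of projective hypersurfaces}, Comment. Math. Helv. 83 (2008), 371--385. Statements are numbered as in arXiv:math/0507409.

\bibitem[EFG2]{EFG2} Ellia, Ph., Franco, D., Gruson, L.: \emph{On subcanonical surfaces of $\PP^4$}, arXiv:math/0408014.

\bibitem[EP]{EP} Ellingsrud, G., Peskine, Ch.: \emph{Sur les surfaces lisses de $\PP^4$}, Invent. Math. 95 (1989), 1--11.

\bibitem[Fu]{Fu} Fulton, W.: \emph{Intersection theory}, 2nd ed., Springer (1998).

\bibitem[Ha]{Ha} Hartshorne, R.: \emph{Stable vector bundles of rank 2 on $\PP^3$}, Math. Ann. 238 (1978), 229--280.

\bibitem[Ko]{Ko} Koelblen, L.: \emph{Surfaces de $\PP^4$ trac\'ees sur une hypersurface cubique}, J. Reine Angew. Math. 433 (1992), 113--141.

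\bibitem[Ku]{Ku} Mohan Kumar, N.: \emph{Construction of rank two vector bundles on $\PP^4$ in positive characteristic}, Invent. Math. 130 (1997), 277--286.

\bibitem[KPR]{KPR} Mohan Kumar, N., Peterson, C., Rao, A. P.: \emph{Construction of low rank vector bundles on $\PP^4$ and $\PP^5$}, J. Algebraic Geom. 11 (2002), 203--217.

\bibitem[Ran]{Ran} Ran, Z.: \emph{On projective varieties of codimension 2}, Invent. Math. 73 (1983), 333--336.

\bibitem[Ta]{Ta} Tango, H.: \emph{On morphisms from projective space $\PP^n$ to the Grassmann variety $Gr(n,d)$}, J. Math. Kyoto Univ. 16 (1976), 201--207.

\end{thebibliography}

\end{document}
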